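# Bundles, $B$-pairs and tuples on the Fargues–Fontaine curve via lattices and partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Steingart's theorems identifying Galois-equivariant vector bundles on the Fargues–Fontaine curve $X_E$ with $E$-$B$-pairs and with $B_e$-tuples. The algebra reduces to approximating a basis of a lattice. The topology reduces to reading the fundamental exact sequence as a partial fraction decomposition. The same decomposition proves the comparison with Čech cohomology, in a stronger form and without almost $\mathbb C_p$-representations.

## 1. Statements

Let $E$ and $K$ be any finite extensions of $\mathbb Q_p$, and put $G=G_K$. Unadorned tensor products are over $\mathbb Q_p$. Let $X$ be the Fargues–Fontaine curve of $\mathbb C_p^\flat$ over $\mathbb Q_p$, and let $Y=X_E=E\otimes X$, with $G$ acting trivially on $E$. Let $S\subset Y$ be the fibre over $\infty\in X$. For nonempty $T\subseteq S$ put $U_T=Y\setminus T$ and $A_T=\mathcal O(U_T)$. Finally, put
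$$A=E\otimes B_e,\qquad R^+=E\otimes B_{\rm dR}^+,\qquad R=E\otimes B_{\rm dR}.$$

We compare three kinds of objects.

* A **$G$-bundle** is a vector bundle $\mathcal E$ on $Y$ with a semilinear $G$-action that is continuous on $\prod_{s\in S}\widehat{\mathcal E}_s$. By Lemma 3, one may equally require continuity on sections, or on a single $G$-fixed completed stalk.
* An **$E$-$B$-pair** $W=(W_e,W^+)$ is a finite free $A$-module $W_e$ with a continuous semilinear $G$-action, together with a $G$-stable $R^+$-lattice $W^+$ in $W_{\rm dR}=R\otimes_AW_e$.
* A **co-covering** is a set $\mathfrak L$ of nonempty subsets of $S$ such that the $U_T$, $T\in\mathfrak L$, cover $Y$. A **$B_e$-tuple** indexed by $\mathfrak L$ is a family of finite free $A_T$-modules $M_T$, with isomorphisms over the rings $A_{T\cup T'}$ that satisfy the usual cocycle condition over every $A_{T\cup T'\cup T''}$. If every $T\in\mathfrak L$ is $G$-stable, a **$G$-tuple** is a tuple with compatible continuous semilinear actions on the $M_T$.

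Call a semilinear representation *trivial* if it has an invariant basis. Let $G_s$ be the stabiliser of $s\in S$, and write $B^+=B^+_{\mathbb Q_p}$. Following [St] for bundles and [Be, Na] for pairs, we use these definitions.

| | $G$-bundle $\mathcal E$ | pair $W$ |
|---|---|---|
| crystalline | $B^+[1/t]\otimes_{B_e}\mathcal E(U_S)$ is trivial | $B_{\rm cris}\otimes_{B_e}W_e$ is trivial |
| de Rham | each $\widehat{\mathcal E}_s[1/t]$ is trivial for $G_s$ | $W_{\rm dR}$ is trivial over $B_{\rm dR}$ |
| slope $0$ | $\mathcal E$ is semistable of degree $0$ | $W\cong(A\otimes_EV,R^+\otimes_EV)$ with $V\in\operatorname{Rep}_E(G)$ |

**Theorem A.**

1. *The functor $\mathcal E\mapsto W(\mathcal E)=\big(\mathcal E(U_S),\prod_{s\in S}\widehat{\mathcal E}_s\big)$ is an equivalence from $G$-bundles to $E$-$B$-pairs.*
2. *$\mathcal E$ is crystalline, de Rham, or of slope $0$ if and only if $W(\mathcal E)$ is. The objects of slope $0$ form a category equivalent to $\operatorname{Rep}_E(G)$.*
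3. *For every co-covering $\mathfrak L$, the functor $\mathcal E\mapsto(\mathcal E(U_T))_{T\in\mathfrak L}$ is an equivalence from vector bundles to $B_e$-tuples. If the members of $\mathfrak L$ are $G$-stable, it is also an equivalence from $G$-bundles to $G$-tuples.*

**Theorem B.** *Let $\mathfrak L$ be a co-covering with $G$-stable members, $\mathcal E$ a $G$-bundle, and $W=W(\mathcal E)$. Let $\check C$ be the Čech complex of $\mathcal E$ for the cover $(U_T)_{T\in\mathfrak L}$, and let $C(W)=[W_e\oplus W^+\to W_{\rm dR}]$.*

*These complexes are joined by a natural zigzag of equivariant, degreewise strict chain maps, each a homotopy equivalence of complexes of locally convex spaces. Hence they have the same continuous $G$-cohomology. Their differentials are strict with closed image.*

### Previous work and what is new

Berger [Be] introduced $B$-pairs, and Nakamura [Na] added coefficients. Fargues and Fontaine [FF, Ch. 10] compared them with bundles for $E=\mathbb Q_p$. Pham [Ph, App. A] treated $X_E$ punctured at one point, which leads to a narrower notion of crystalline bundle.

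Steingart [St, Theorems 1 and 2] obtained Theorem A for $E/\mathbb Q_p$ Galois and $E\subseteq K$. In that case $G$ fixes $S$ pointwise, so our stability conditions are automatic. He also obtained Theorem B with quasi-isomorphisms in place of homotopy equivalences.

The main contribution here is a simpler proof. It makes the following replacements.

| Step | Tools in [St] | Here |
|---|---|---|
| Identifying $S$ and $A_S$ | Lubin–Tate periods, their twists, product formula and Hodge–Tate weights; Galois descent | base change alone |
| Gluing | Beauville–Laszlo and induction on the number of points | Lemma 1 |
| Continuity | [FF, Prop. 9.1.3] | Lemmas 2 and 3 |
| Crystalline objects | [FF, Prop. 10.2.12] and a freeness lemma from [Na] | one period matrix |
| Strictness | almost $\mathbb C_p$-representations [Fo2] | splittings from Lemma 2 |

We use no result of [St] and do not assume the case $E=\mathbb Q_p$. The proof needs no hypothesis on $E$ and $K$, an extension anticipated in [St, §1]. Like [St], we quote the classification of vector bundles. It is used only for the slope $0$ clause and for the last sentence of Theorem B.

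Several ingredients are classical. Lemma 1 is Weil's description of bundles by lattices. The existence of a continuous section of the fundamental exact sequence is well known (see for instance [Ri, §3]). The period matrix argument adapts arguments of Fontaine and Berger for Galois representations.

## 2. Background

We use the following standard facts. None of them concerns equivariant bundles or $B$-pairs.

**(F1) The curve** [FF, Thm. 6.5.2]. The scheme $X_E$ is integral, noetherian and regular of dimension one, and is canonically $E\otimes X$. The complement of any closed point is the spectrum of a principal ideal domain. Equivariantly, $X\setminus\{\infty\}=\operatorname{Spec}B_e$ and $\widehat{\mathcal O}_{X,\infty}=B_{\rm dR}^+$.

**(F2) The fundamental exact sequence** [BK, Prop. 1.17]:
$$0\to\mathbb Q_p\to B_e\to B_{\rm dR}/B_{\rm dR}^+\to0 .$$

**(F3) Crystalline periods** [Fo1, §5.1; FF, §1.10]. We have $\operatorname{Frac}(B_{\rm cris})^G=K_0$, the maximal unramified subfield of $K$. An element of $B_{\rm cris}$ spanning a $G$-stable $\mathbb Q_p$-line is a unit. Also $B^+=\bigcap_k\varphi^k(B_{\rm cris}^+)$.

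**(F4) Classification** [FF, Thm. 8.2.10]. Every vector bundle on $X_E$ is a direct sum of direct images of line bundles on curves $X_{E'}$, with $E'/E$ finite. A semistable bundle of degree $0$ is isomorphic to some $\mathcal O^r$.

By (F1), each $U_T$ is affine, each $A_T$ is principal, and $A_S=A$. The semilocal ring of $Y$ at $S$ is $E\otimes\mathcal O_{X,\infty}$. Completing it, as in [Ph], gives
$$\prod_{s\in S}\widehat{\mathcal O}_{Y,s}=R^+=\prod_{E\hookrightarrow\overline{\mathbb Q}_p}B_{\rm dR}^+ .$$
So $S$ is the $G$-set of embeddings of $E$, and $t$ is a uniformiser of each factor. Write $R_T^+$ and $R_T$ for the products of the factors of $R^+$ and $R$ indexed by $T$.

**Topologies.** The ring $R^+$ is a Fréchet algebra with continuous $G$-action, and $R$ is the strict locally convex inductive limit of the $t^{-n}R^+$. Thus $R$ is Hausdorff, each $t^{-n}R^+$ is a closed subspace, and every compact subset lies in one of them [Sc, §5]. The quotients $t^{-n}R^+/R^+$ are Banach spaces.

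The ring $A_T$ is the inductive limit of the usual Banach spaces $H^0(Y,\mathcal O(nT))$. We use only that these are Banach spaces mapping continuously to $t^{-n}R^+$. Finite free modules carry the product topology.

Continuity of a semilinear action on these modules can be tested on the orbit maps $g\mapsto gw$. Indeed, each $g$ acts continuously, $G$ is compact and the spaces are barrelled, so Banach–Steinhaus gives joint continuity. For this theorem, the open mapping theorem and Hahn–Banach, see [Sc, §§6, 8, 9].

## 3. Three lemmas

Let $F$ be the function field of $Y$, and let $\widehat F_x$ be its completion at a closed point $x$. Let $Z\subseteq Y$ be nonempty and open.

A *lattice system* on $Z$ is a finite-dimensional $F$-vector space $N$ with an $\widehat{\mathcal O}_x$-lattice $L_x\subset\widehat F_x\otimes_FN$ for each closed point $x\in Z$. We require that some basis of $N$, and hence every basis, is a basis of $L_x$ for all but finitely many $x$. Morphisms are linear maps that send lattices into lattices.

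**Lemma 1.** *Taking the generic fibre and the completed stalks is an equivalence from vector bundles on $Z$ to lattice systems on $Z$.*

*Proof.* Given a lattice system, define a sheaf on nonempty opens $\Omega\subseteq Z$ by
$$\mathcal E(\Omega)=\{m\in N: m\in L_x\text{ for all closed }x\in\Omega\}.$$
Fix $x$. Since $N$ is dense in $\widehat F_x\otimes_FN$ for the valuation topology, we can approximate a basis of $L_x$ modulo $\mathfrak m_xL_x$ by elements of $N$. By Nakayama's lemma these form a basis of $L_x$, and hence of $N$. They therefore form a basis of $L_y$ for all $y$ in some neighbourhood $\Omega$ of $x$. Since $F\cap\widehat{\mathcal O}_y=\mathcal O_y$, they form a basis of $\mathcal E|_\Omega$.

So $\mathcal E$ is a vector bundle with the given lattice system. Conversely, the displayed formula recovers any bundle from its system, as one sees in a local basis. Both constructions are functorial. ∎

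The constructions commute with automorphisms of $Z$, so they also match semilinear group actions.

**Lemma 2 (partial fractions).** *Let $\lambda:R\to E$ be a continuous $E$-linear form with $\lambda(1)=1$. For every nonempty $T\subseteq S$, the map*
$$\pi_T:A_T\to E\oplus R_T/R_T^+,\qquad a\mapsto(\lambda(a),\ a\bmod R_T^+)$$
*is a topological isomorphism. Moreover, $A_T\to R$ and $A_T\to R_T$ are topological embeddings.*

*Proof.* Tensoring (F2) with $E$ shows that $\pi_S$ is bijective. The space $H^0(Y,\mathcal O(nT))$ consists of the $a\in A$ whose class in $R/R^+$ lies in $t^{-n}R_T^+/R_T^+$. So $\pi_T$ restricts to a continuous bijection of Banach spaces
$$H^0(Y,\mathcal O(nT))\to E\oplus t^{-n}R_T^+/R_T^+ .$$
Apply the open mapping theorem and pass to the inductive limit.

For the last assertion, use Hahn–Banach to choose a $\lambda$ that factors through $R_T$. Then $\pi_T$ factors continuously through $A_T\to R\to R_T$. So both $A_T\to R$ and $A_T\to R_T$ have continuous left inverses. ∎

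For a vector bundle $\mathcal E$ on $Y$, write
$$M_T=\mathcal E(U_T),\qquad L_T=\prod_{s\in T}\widehat{\mathcal E}_s,\qquad N_T=L_T[1/t].$$
These modules are free over $A_T$, $R_T^+$ and $R_T$ respectively. We abbreviate the index $\{s\}$ to $s$.

**Lemma 3.** *Let $G$ act semilinearly on $\mathcal E$, with no continuity assumed, and let $T\subseteq S$ be nonempty and $G$-stable. If the action is continuous on one of $L_T$, $N_T$, $M_T$, $N_S$, then it is continuous on all four. In particular, this condition does not depend on $T$.*

*Proof.* A product of two continuous maps $G\to R_T$ is continuous, because by compactness both take values in some $t^{-n}R_T^+$. Since $g(aw)=g(a)g(w)$, the vectors of $N_T$ with continuous orbit map form an $R_T$-submodule. The same holds with $S$ in place of $T$.

Now consider the equivariant maps
$$L_T\hookrightarrow N_T\hookleftarrow M_T\hookrightarrow N_S .$$
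Each sends a basis to a basis. So each image generates the target, and each map is a topological embedding (by Lemma 2 for the last two). Continuity therefore passes in both directions along each arrow. ∎

## 4. Proof of Theorem A

**Part 1.** A lattice system on $Y$ is a lattice system on $U_S$ together with arbitrary lattices at the finitely many points of $S$. By Lemma 1, the first datum is a finite free $A$-module $W_e$. The second is an $R^+$-lattice in $R\otimes_AW_e$. This identification respects morphisms and semilinear actions, and Lemma 3 matches the continuity conditions.

**Part 3.** By Lemma 1, a tuple is a family of lattice systems on the $U_T$, identified on overlaps. The cocycle condition identifies their generic fibres with a single space $N$, and the lattice at $x$ does not depend on the choice of $U_T\ni x$. The finitely many $U_T$ cover $Y$, so this is exactly a lattice system on $Y$. Again morphisms and actions correspond, and Lemma 3 matches the continuity conditions.

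**Part 2.** Let $W=W(\mathcal E)$, let $r$ be the rank of $\mathcal E$, and put $n=r[E:\mathbb Q_p]$. Recall Artin's lemma: in a semilinear representation over a field, invariant vectors that are independent over the fixed field are independent over the whole field.

*De Rham objects.* The group $G$ permutes the factors of $W_{\rm dR}=\prod_sN_s$. An invariant vector therefore amounts to a $G_s$-invariant vector of $N_s$ for one $s$ in each orbit. The field $K_s=B_{\rm dR}^{G_s}$ has degree $[G:G_s]$ over $K$, so
$$\dim_KW_{\rm dR}^G=\sum_{s\in S}\dim_{K_s}N_s^{G_s}.$$
By Artin's lemma, each summand is at most $r$, with equality exactly when $N_s$ is trivial. Likewise the left side equals $n=r|S|$ exactly when $W_{\rm dR}$ is trivial. So the two de Rham conditions agree.

*Crystalline objects.* Put $D=(B_{\rm cris}\otimes_{B_e}W_e)^G$. If $\mathcal E$ is crystalline, so is $W$, by extension of scalars. If $W$ is crystalline, then $\dim_{K_0}D=n$. We show that this equality implies that $\mathcal E$ is crystalline.

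Let the columns of $P\in M_n(B_{\rm cris})$ express a basis of $D$ in a $B_e$-basis of $W_e$. By Artin's lemma and (F3), $\det P\ne0$. If $\rho(g)\in\mathrm{GL}_n(B_e)$ is the matrix of $g$, then $\rho(g)g(P)=P$. We have $B_e^\times=\mathbb Q_p^\times$ by (F2), since a unit or its inverse lies in $B_{\rm dR}^+$. So $\det P$ spans a $G$-stable $\mathbb Q_p$-line, and $P$ is invertible by (F3).

Since $\varphi\otimes1$ preserves $D$, we have $\varphi(P)=P\Phi$ with $\Phi\in\mathrm{GL}_n(K_0)$. Hence the $K_0$-span $H$ of the entries of $P$ and $P^{-1}$ satisfies $\varphi(H)=H$. Choose $m$ with $t^mH\subset B^+_{\rm cris}$. As $\varphi(t)=pt$,
$$t^mH=\varphi^k(t^mH)\subset\varphi^k(B_{\rm cris}^+)\qquad\text{for all }k\ge0 .$$
Thus $t^mH\subset B^+$ and $P\in\mathrm{GL}_n(B^+[1/t])$. Its columns are an invariant basis of $B^+[1/t]\otimes_{B_e}W_e$.

*Slope $0$.* For $V\in\operatorname{Rep}_E(G)$, the bundle $\mathcal O_Y\otimes_EV$ has slope $0$, and its pair is $(A\otimes_EV,R^+\otimes_EV)$. Its space of global sections is $V$, because $H^0(Y,\mathcal O_Y)=A\cap R^+=E$.

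Conversely, let $\mathcal E$ have slope $0$ and put $V=H^0(Y,\mathcal E)$. By (F4), the equivariant map $\mathcal O_Y\otimes_EV\to\mathcal E$ is an isomorphism. The action on $V$ is continuous, since $V$ is a finite-dimensional subspace of the Hausdorff space $W^+$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

We work in the additive category of locally convex $E$-vector spaces. Splittings and homotopies are continuous and linear, but need not be equivariant. Put $M=W_e$, $Q_s=N_s/L_s$ and $Q=\bigoplus_sQ_s$.

**Two split sequences.** For nonempty $T\subseteq S$, the sequences
$$0\to M_T\to M\to\bigoplus_{s\in S\setminus T}Q_s\to0,\tag{1}$$
$$0\to W^+\to W_{\rm dR}\to Q\to0\tag{2}$$
are split exact. To see this, choose a basis of $M_T$ for (1) and a basis of $W^+$ for (2). This reduces both claims to $\mathcal E=\mathcal O_Y$. In that case $q\mapsto\pi_S^{-1}(0,q)$ splits both sequences, by Lemma 2.

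**The zigzag.** Take the product of the sequences (1) for $T=T_0\cup\dots\cup T_k$, over all Čech indices $(T_0,\dots,T_k)$. This gives a degreewise split exact sequence of complexes
$$0\to\check C\to\mathcal M\to\mathcal Q\to0 .$$
Here $\mathcal M$ is the cochain complex, with coefficients in $M$, of the simplex with vertex set $\mathfrak L$. The complex $\mathcal Q$ is the sum over $s$ of the cochain complexes, with coefficients in $Q_s$, of the simplices with vertex sets $\{T\in\mathfrak L:s\notin T\}$.

These vertex sets are nonempty because $\mathfrak L$ is a co-covering. Contracting each simplex to a vertex shows that the inclusions of constant $0$-cochains, $M\to\mathcal M$ and $Q\to\mathcal Q$, are split with contractible cokernels. Writing $\operatorname{Fib}=\operatorname{Cone}[-1]$, we obtain natural equivariant maps
$$\check C\longrightarrow\operatorname{Fib}(\mathcal M\to\mathcal Q)\longleftarrow[M\to Q]\longleftarrow C(W).$$

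The first two are degreewise split injections, with cokernels $\operatorname{Fib}(\mathrm{id}_{\mathcal Q})$ and $\operatorname{Fib}(\mathcal M/M\to\mathcal Q/Q)$. By (2), the third is a degreewise split surjection, with kernel $[W^+\xrightarrow{\sim}W^+]$. These three complexes are contractible. So all three maps are degreewise strict homotopy equivalences.

**Galois cohomology.** For each $i$, the additive functor of continuous cochains $\operatorname{Cont}(G^i,-)$ preserves homotopy equivalences. Each arrow of the zigzag thus induces a map of first-quadrant double complexes that is a quasi-isomorphism for each fixed $i$. It is therefore a quasi-isomorphism on total complexes.

**Strict differentials.** It suffices to find a continuous linear map $h$ of degree $-1$ with $dhd=d$. Then $dh$ is a projector onto the image of $d$, which is therefore closed, and $h$ is a section of $d$ on that image.

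The existence of such an $h$ is invariant under homotopy equivalence. Indeed, let $u:C\to C'$ and $v:C'\to C$ be chain maps with $1=vu+dk+kd$. If $h'$ works for $C'$, then $vh'u+k$ works for $C$. So we need only treat $d:M\to Q$, and we may forget $G$.

Direct image along $X_{E'}\to X_E$ does not change this complex. Nor does it change the topologies, which by Lemma 2 come from the $B_{\rm dR}$-vector space $W_{\rm dR}$. Since $E$ is arbitrary, (F4) reduces us to a line bundle. Fix $s\in S$. As $A_{\{s\}}$ is principal, the line bundle is isomorphic to $\mathcal O(ms)$ for some $m\in\mathbb Z$. So $d$ is the natural map $A\to R/L$, for a lattice $L$ of one of two kinds.

* Suppose $L\supseteq R^+$. Compose a section $R/L\to R$, given by (2), with the map $x\mapsto\pi_S^{-1}(0,x\bmod R^+)$. The result is a right inverse of $d$.
* Suppose $L\subsetneq R^+$. Then $L$ is closed and $1\notin L$, so by Hahn–Banach we may choose $\lambda$ in Lemma 2 to vanish on $L$. The isomorphism $\pi_S$ then factors continuously through $d$, so $d$ has a left inverse.

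In either case the one-sided inverse is the required $h$. ∎
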